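# The optimal $L^2$ decay rate of underdamped Langevin dynamics, with or without specular reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider underdamped Langevin dynamics with friction $\gamma$, on $\mathbb R^d$ or on a convex domain with specular reflection. Assume that the position marginal satisfies a Poincaré inequality with constant $m$ and that $\nabla^2U\succeq-K$. For every $m,K,\gamma$ we determine the best $L^2$ decay exponent that these assumptions imply. For convex $U$ and optimal friction it equals $(2-\sqrt2)\sqrt m$, twelve times the exponent of Du, Feng and Zhu. The decay estimate has an explicit dimension-free prefactor, needs no well-posedness hypothesis, and extends to non-convex domains.

## 1. Introduction

### 1.1 Setting

A *model* is a pair $(\Omega,U)$ in some dimension $d\ge1$. Here $\Omega$ is either $\mathbb R^d$ or a bounded connected open set with $C^{2,1}$ boundary and outward normal $n$. The potential satisfies $U\in C^2(\overline\Omega)$ and $Z=\int_\Omega e^{-U}<\infty$. Put $\nu=Z^{-1}e^{-U}dx$ and $\mu=\nu\otimes\mathcal N(0,I_d)$. Unmarked norms and inner products are those of $L^2(\mu)$.

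The Langevin generator is
$$
\mathcal L=A-\gamma N,\qquad A=v\cdot\nabla_x-\nabla U\cdot\nabla_v,\qquad N=-\Delta_v+v\cdot\nabla_v .
$$
It acts on *specular* functions, meaning that $f(x,v)=f(x,v-2(v\cdot n)n)$ for $x\in\partial\Omega$. Its semigroup $P_t$ is constructed in Proposition 2. Write $\|P_t\|_0$ for the operator norm on the mean-zero subspace $L^2_0(\mu)$. The decay exponent of the model is
$$
\omega(\Omega,U,\gamma)=-\lim_{t\to\infty}t^{-1}\log\|P_t\|_0 .
$$

For $m>0$ and $K\ge0$, let $\mathcal M(m,K)$ be the class of models, in all dimensions, with $\Omega$ convex and
$$
m\operatorname{Var}_\nu(g)\le\int|\nabla g|^2d\nu\quad\text{for all }g\in H^1(\nu),\qquad \nabla^2U\succeq-K\,\mathrm{Id}. \tag{1}
$$

### 1.2 Previous results

For convex $U$, an exponent of order $\sqrt m$ was proved by Cao, Lu and Wang [CLW] on $\mathbb R^d$, and by Eberle and Lörler [EL] with specular reflection. The best explicit estimates I know are the following.

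* **With reflection.** Du, Feng and Zhu [DFZ] treat bounded convex domains, assuming that the semigroup exists and has a core of $C^2$ specular functions. At $\gamma=\sqrt{16m+2K}$ they prove
$$
\|P_t\|_0\le\sqrt3\,e^{-\Lambda_{\rm DFZ}t},\qquad \Lambda_{\rm DFZ}=\frac{\sqrt m}{6\big(\sqrt{2+K/(2m)}+\sqrt{4+K/(2m)}\big)} . \tag{2}
$$
They also show that $\sup_\gamma\omega\le\sqrt{2m}$ for $U=0$ on an interval of length $\pi/\sqrt m$.

* **On $\mathbb R^d$.** Fan, Li and Lu [FLL, revised version] obtain the exponent
$$\frac{\sqrt m}{2\big(2+\sqrt{2+2K/m}+\sqrt{6+2K/m}\big)} .$$

* **On manifolds without boundary.** Ye, Wang and Zhang [YWZ] assume that the overdamped generator has discrete spectrum. They prove $\|P_t\|_0\le e^{1/2-\lambda t}$ with
$$
\lambda\ge\frac{m\gamma}{\gamma^2+2\sqrt{(\sqrt5-1)/2}\,\gamma\sqrt m+\frac{3+\sqrt5}2m+K}.
$$

For $K=0$ these explicit exponents compare with ours as follows.

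| Result | Reflection | Exponent divided by $\sqrt m$ |
|---|---|---|
| [DFZ] | yes | $(2-\sqrt2)/12\approx0.049$ |
| [FLL] | no | $\approx0.085$ |
| [YWZ], best $\gamma$ | no | $\approx0.208$ |
| Theorem 1 | with or without | $2-\sqrt2\approx0.586$, optimal |

### 1.3 The new result

For $c\ge m>0$ and $\gamma>0$ define
$$
\Phi(\lambda)=\lambda(\gamma-\lambda)+\frac{2c\lambda}{2\gamma-\lambda},\qquad 
\Lambda=\max\{\lambda\in[0,\gamma/2]:\Phi(\lambda)\le m\}. \tag{3}
$$
The function $\Phi$ is strictly increasing on $[0,\gamma/2]$. Thus $\Lambda=\gamma/2$ if $\gamma^2/4+2c/3\le m$. Otherwise $\Lambda$ is the unique root of $\Phi=m$ in $(0,\gamma/2)$.

**Theorem 1.** Let $m,\gamma>0$, $K\ge0$ and $c=m+K$.

**(a) Decay.** For every model in $\mathcal M(m,K)$ and every $t\ge0$,
$$
\|P_t\|_0\le\frac{e\,(1+\gamma t)}{2+(\gamma-2\Lambda)t}\;e^{-\Lambda t}. \tag{4}
$$
If $\Lambda<\gamma/2$, the prefactor is at most $e\gamma/(\gamma-2\Lambda)$.

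**(b) Optimality for every $m,K,\gamma$.**
$$
\inf_{(\Omega,U)\in\mathcal M(m,K)}\omega(\Omega,U,\gamma)=\Lambda .
$$
If $\Lambda<\gamma/2$, the infimum is approached by Euclidean balls with radial quartic potentials. If $\Lambda=\gamma/2$, it is attained by the harmonic oscillator.

**(c) Optimal friction.** As a function of $\gamma$, the exponent $\Lambda$ has a unique maximum,
$$
\Lambda_*=2\sqrt c-\sqrt{4c-2m},\qquad\text{attained at}\qquad\gamma_*=\sqrt c+\tfrac12\Lambda_* .
$$
One has $\Lambda_*<\gamma_*/2$. At this friction, $\|P_t\|_0\le29\,e^{-\Lambda_*t}$ for every model in $\mathcal M(m,K)$.

For convex $U$ this gives
$$
\gamma_*=\big(2-\tfrac1{\sqrt2}\big)\sqrt m,\qquad \Lambda_*=(2-\sqrt2)\sqrt m .
$$
Substitution in (4) then gives $\|P_t\|_0\le1/e$ at $t=5.3/\sqrt m$. The corresponding time in [DFZ] is $31.8/\sqrt m$. Section 5 shows that (4) implies (2), including its prefactor, and treats non-convex domains.

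The optimality statement concerns the exponent, over all dimensions. I do not claim that the prefactor is optimal, or that $\Lambda$ is optimal in each fixed dimension.

### 1.4 Method and credit

Let $Jf(x,v)=f(x,-v)$ and $G=-\mathcal L$. The operator $T_\lambda=J(G-\lambda)$ is self-adjoint. The main observation is that, for every $\lambda\le\gamma/2$, the quantity
$$
\|T_\lambda u\|^2+\tfrac\gamma2\langle T_\lambda u,u\rangle
$$
is nonincreasing along $e^{\lambda t}P_tu$. It is nonnegative exactly when $T_\lambda$ has no spectrum in $(-\gamma/2,0)$. This turns the decay problem into a self-adjoint spectral problem, which we solve using the first three velocity moments.

Several ingredients come from earlier work.

* The symmetry $G^*=JGJ$ is classical. It was used in spectral analysis by Hérau, Hitrik and Sjöstrand [HHS], and by Nier [N] in the presence of a boundary.
* The test function in Lemma 4 is the one behind the correctors of [DMS, FLL]. That lemma is also related to the Schur complement method of [BFLS].
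* The passage from integral bounds on $P_t$ and $P_t^*$ to a pointwise bound is a standard semigroup device, associated with van Casteren.

## 2. Preliminaries

### 2.1 The generator

Let $\mathcal T$ be the space of compactly supported specular functions $\varphi\in C^1(\overline\Omega\times\mathbb R^d)$ with $\nabla_v^2\varphi$ continuous.

**Proposition 2.** For every model, the closure $-G$ of $(\mathcal L,\mathcal T)$ generates a strongly continuous contraction semigroup $P_t$ on $L^2(\mu)$. Moreover:

1. $G^*=JGJ$.
2. $\langle Gf,f\rangle=\gamma\|\nabla_vf\|^2$ for $f\in D(G)$.
3. Let $f\in L^2(\mu)\cap H^1_{\rm loc}(\overline\Omega\times\mathbb R^d)$ have specular trace, with $\nabla_v^2f\in L^2_{\rm loc}(\overline\Omega\times\mathbb R^d)$ and $\mathcal Lf\in L^2(\mu)$. Then $f\in D(G)$ and $Gf=-\mathcal Lf$.

The proof is in Section 6. A generator of a contraction semigroup has no proper dissipative extension. So by item 3, $P_t$ is the semigroup of [DFZ] whenever their well-posedness assumption holds. For the same reason and by Itô's formula on $\mathcal T$, it is the transition semigroup of any Markov solution of the reflected Langevin equation that leaves $\mu$ invariant.

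By items 1 and 3, $G1=G^*1=0$. In Sections 3–5 we restrict $G$, $J$ and $P_t$ to $L^2_0(\mu)$. By item 1,
$$
T_\lambda=J(G-\lambda),\qquad\lambda\in\mathbb R,
$$
is self-adjoint with domain $D(G)$.

Write $f=\sum_{k\ge0}f_k$ for the orthogonal decomposition by Hermite degree in $v$. Then $Jf_k=(-1)^kf_k$, and item 2 gives
$$
\langle Gf,f\rangle=\gamma\sum_kk\|f_k\|^2\ \ge\ \gamma\|f_{\rm odd}\|^2=\frac\gamma2\big(\|f\|^2-\langle Jf,f\rangle\big). \tag{5}
$$

### 2.2 The elliptic estimate

Let $L=\Delta-\nabla U\cdot\nabla$ be the self-adjoint operator associated with the form $\int|\nabla h|^2d\nu$ on $H^1(\nu)$. We use two standard facts.

For bounded $\Omega$, one has $D(L)=\{h\in H^2(\Omega):\partial_nh=0\}$. On this domain the weighted Reilly formula holds:
$$
\|Lh\|^2=\|\nabla^2h\|^2+\int\nabla^2U(\nabla h,\nabla h)\,d\nu+\frac1Z\int_{\partial\Omega}\mathrm{II}(\nabla h,\nabla h)e^{-U}dS. \tag{6}
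$$
The Hessian carries the Frobenius norm, and the second fundamental form $\mathrm{II}$ is nonnegative when $\Omega$ is convex. See [MD], and [DFZ, §4 and §6] for this exact regularity.

For $\Omega=\mathbb R^d$, the space $C_c^\infty$ is a core for $L$, and (6) holds on it with no boundary term; see [FLL, §§2–3].

Consequently, every model in $\mathcal M(m,K)$ satisfies $\|\nabla^2h\|^2\le\|Lh\|^2+K\|\nabla h\|^2$ on $D(L)$. The Poincaré inequality makes $L$ invertible on $L^2_0(\nu)$ and gives $m\|\nabla h\|^2\le\|Lh\|^2$. Hence the following property holds with $c=m+K$.

> **Property $H(m,c)$.** For every $g\in L^2_0(\nu)$ there is $h\in H^2_{\rm loc}(\overline\Omega)$ with $\partial_nh=0$, $-Lh=g$, and
> $$\|\nabla h\|^2\le\frac1m\|g\|^2,\qquad\|\nabla^2h\|^2\le\frac cm\|g\|^2 .$$

## 3. Proof of the decay estimate

This section uses only $H(m,c)$ for some $c\ge m$. The exponent $\Lambda$ is given by (3).

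### 3.1 Optimizing the friction

**Lemma 3.** One has $\Lambda\le\Lambda_*\le(2-\sqrt2)\sqrt m$, and $\Lambda=\Lambda_*$ if and only if $\gamma=\gamma_*$. Moreover $\Lambda_*<\gamma_*/2$ and $e\gamma_*/(\gamma_*-2\Lambda_*)<29$.

*Proof.* For $0<\lambda\le\gamma/2$ put $w=2\gamma-\lambda$. Then
$$
\Phi(\lambda)=\lambda\Big(\frac w2+\frac{2c}w\Big)-\frac{\lambda^2}2\ \ge\ 2\sqrt c\,\lambda-\frac{\lambda^2}2,
$$
with equality exactly when $w=2\sqrt c$. The right side equals $m$ at $\Lambda_*$ and exceeds $m$ immediately afterwards. Since $\Phi\le m$ on $[0,\Lambda]$, we get $\Lambda\le\Lambda_*$. Equality forces $2\gamma-\Lambda_*=2\sqrt c$, that is, $\gamma=\gamma_*$.

Since $c\ge m$,
$$
\Lambda_*=\frac{2m}{2\sqrt c+\sqrt{4c-2m}}\le(2-\sqrt2)\sqrt m .
$$
So $y=\Lambda_*/\sqrt c\le2-\sqrt2<2/3$, which gives $\Lambda_*<\gamma_*/2$. At $\gamma=\gamma_*$ we have $\Phi(\Lambda_*)=m$, hence $\Lambda=\Lambda_*$. Finally,
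$$
\frac{\gamma_*}{\gamma_*-2\Lambda_*}=\frac{2+y}{2-3y}\le5+4\sqrt2<\frac{29}e.\qquad\square
$$

### 3.2 A spectral gap for $T_\lambda$

**Lemma 4.** Let $\lambda,\tau\in\mathbb R$, and put $p=\lambda+\tau$ and $q=\gamma-\lambda+\tau$. If
$$
q>0,\qquad p<2\gamma,\qquad p\Big(q+\frac{2c}{2\gamma-p}\Big)<m, \tag{7}
$$
then $\tau\notin\operatorname{spec}T_\lambda$.

*Proof.* Suppose otherwise. Since $T_\lambda$ is self-adjoint, there is a sequence of mean-zero unit vectors $f\in D(G)$ with
$$
r:=(G-\lambda-\tau J)f=J(T_\lambda-\tau)f\to0 .
$$
We suppress the sequence index. Put
$$
D=q\sum_{k\text{ odd}}\|f_k\|^2+(2\gamma-p)\sum_{k\ge2\text{ even}}\|f_k\|^2 .
$$
By (5),
$$
\langle r,f\rangle=\sum_k\big(k\gamma-\lambda-(-1)^k\tau\big)\|f_k\|^2\ge D-p\|f_0\|^2 .
$$
Hence
$$
0\le D\le p\|f_0\|^2+o(1). \tag{8}
$$

Apply $H(m,c)$ to $f_0\in L^2_0(\nu)$ to obtain $h$, and set
$$
\psi=v\cdot\nabla h,\qquad \Sigma=\sum_{i,j}(v_iv_j-\delta_{ij})\partial_{ij}h .
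$$
These functions have Hermite degrees 1 and 2. The Gaussian moment formulas give
$$
\|\psi\|^2=\|\nabla h\|^2\le\frac{\|f_0\|^2}m,\qquad\|\Sigma\|^2=2\|\nabla^2h\|^2\le\frac{2c\|f_0\|^2}m .
$$

The function $\psi$ is specular because $\partial_nh=0$. Also $N\psi=\psi$ and $A\psi=\Sigma+Lh=\Sigma-f_0$. By Proposition 2 and $J\psi=-\psi$, we have $\psi\in D(G^*)$ and $G^*\psi=\gamma\psi+\Sigma-f_0$. Therefore
$$
\langle r,\psi\rangle=q\langle f_1,\psi\rangle+\langle f_2,\Sigma\rangle-\|f_0\|^2 .
$$
Put $B=q+2c/(2\gamma-p)$. The Cauchy–Schwarz inequality gives
$$
\sqrt m\,\|f_0\|\le q\|f_1\|+\sqrt{2c}\,\|f_2\|+\|r\|\le\sqrt{BD}+\|r\| .
$$
By (8), $D$ is bounded and $m\|f_0\|^2\le pB\|f_0\|^2+o(1)$. Since $pB<m$, we get $f_0\to0$. Then (8) gives $D\to0$, so $f\to0$. This contradicts $\|f\|=1$. $\square$

**Lemma 5.** Let $s>0$ and $\lambda=\Lambda-s$, which may be negative. Then $T_\lambda$ has no spectrum in $(-(\gamma-\lambda),\,s/2)$.

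*Proof.* We first show that
$$
\frac m{\Lambda^2}+\frac m{2\gamma^2}\ge3. \tag{9}
$$
This is clear if $m\ge3\Lambda^2$. Otherwise $\Lambda(\gamma-\Lambda)\le m<3\Lambda^2$, so $\gamma<4\Lambda$. By Lemma 3, the left side of (9) is then at least
$$
\frac{33}{32}\,\frac m{\Lambda^2}\ge\frac{33}{64}(3+2\sqrt2)>3 .
$$

Now let $\tau$ lie in the stated interval. Then $q>0$ and $p<\Lambda-s/2$. If $p\le0$, condition (7) is immediate.

If $p>0$, put $a=\Lambda-p>s/2$. Then $q=\gamma-\Lambda-a+2s<\gamma-\Lambda+3a$. Since $0<p<\Lambda$ and $c\ge m$,
$$
\frac mp\ge\frac m\Lambda+\frac{ma}{\Lambda^2},\qquad
\frac{2c}{2\gamma-p}\le\frac{2c}{2\gamma-\Lambda}-\frac{ma}{2\gamma^2}.
$$
Combining these three inequalities with (9),
$$
\frac mp-q-\frac{2c}{2\gamma-p}>\frac{m-\Phi(\Lambda)}\Lambda+a\Big(\frac m{\Lambda^2}+\frac m{2\gamma^2}-3\Big)\ge0 .
$$
So (7) holds, and Lemma 4 applies. $\square$

### 3.3 The Lyapunov functional

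For $u\in D(G)$ define
$$
\mathcal E_{\lambda,\alpha}(u)=\|T_\lambda u\|^2+\alpha\langle T_\lambda u,u\rangle .
$$
The next lemma holds for every model, without $H(m,c)$.

**Lemma 6.** Let $\lambda\le\alpha\le\gamma-\lambda$, $u\in D(G)$ and $u(t)=e^{\lambda t}P_tu$. Then
$$
\mathcal E_{\lambda,\alpha}(u(t))+2\min\{\alpha-\lambda,\ \gamma-\lambda-\alpha\}\int_0^t\|T_\lambda u(r)\|^2dr\le\mathcal E_{\lambda,\alpha}(u).
$$

*Proof.* All terms are continuous in the graph norm of $G$, so we may assume $u\in D(G^2)$. Put $w=(G-\lambda)u(t)=-u'(t)$. Then $T_\lambda u(t)=Jw$ and $w'=-(G-\lambda)w$. By (5),
$$
\frac d{dt}\|w\|^2\le2\lambda\|w\|^2-2\gamma\|w_{\rm odd}\|^2 .
$$
By the symmetry of $T_\lambda$,
$$
\frac d{dt}\langle T_\lambda u(t),u(t)\rangle=2\langle T_\lambda u(t),u'(t)\rangle=-2\langle Jw,w\rangle=-2\|w_{\rm even}\|^2+2\|w_{\rm odd}\|^2 .
$$
Hence
$$
\frac d{dt}\mathcal E_{\lambda,\alpha}(u(t))\le-2(\alpha-\lambda)\|w_{\rm even}\|^2-2(\gamma-\lambda-\alpha)\|w_{\rm odd}\|^2 .
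$$
Integrate in time. $\square$

### 3.4 Proof of Theorem 1(a) and (c)

Fix $s>0$, and take $\lambda=\Lambda-s<\gamma/2$ and $\alpha=\gamma/2$. By Lemma 5, every $\tau\in\operatorname{spec}T_\lambda$ satisfies $\tau<-\gamma/2$ or $\tau\ge s/2$. In both cases
$$
0\le\tau^2+\tfrac\gamma2\tau\le(1+\gamma/s)\tau^2 .
$$
The spectral theorem gives
$$
0\le\mathcal E_{\lambda,\gamma/2}(u)\le(1+\gamma/s)\|T_\lambda u\|^2\qquad(u\in D(G)).
$$

Also $G-\lambda=JT_\lambda$ is invertible. Given $f\in L^2_0(\mu)$, apply Lemma 6 to $u=(G-\lambda)^{-1}f$. Since $\|T_\lambda u(r)\|=e^{\lambda r}\|P_rf\|$, we obtain
$$
\int_0^\infty e^{2\lambda r}\|P_rf\|^2dr\le C_s\|f\|^2,\qquad C_s=\frac{1+\gamma/s}{\gamma-2\Lambda+2s}.
$$
The same bound holds for $P_r^*=JP_rJ$. So for $f,g\in L^2_0(\mu)$ and $t>0$,
$$
te^{\lambda t}|\langle P_tf,g\rangle|=\Big|\int_0^t\big\langle e^{\lambda r}P_rf,\ e^{\lambda(t-r)}P^*_{t-r}g\big\rangle dr\Big|\le C_s\|f\|\|g\| .
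$$
Choosing $s=1/t$ gives (4). At $t=0$, (4) holds because $e/2>1$. If $\Lambda<\gamma/2$, the prefactor increases in $t$ to $e\gamma/(\gamma-2\Lambda)$. This proves (a), and (c) follows from Lemma 3. $\square$

## 4. Optimality: proof of Theorem 1(b)

Part (a) gives $\omega\ge\Lambda$ for every model in $\mathcal M(m,K)$. We construct models showing that this cannot be improved.

### 4.1 The case $\Lambda=\gamma/2$

Here $\gamma^2<4m$. Take $\Omega=\mathbb R$ and $U=mx^2/2$, which lies in $\mathcal M(m,K)$. The span of $x$ and $v$ is invariant under $G$. On it, $G$ has characteristic polynomial $z^2-\gamma z+m$, whose roots have real part $\gamma/2$. Hence $\omega\le\gamma/2$.

For the rest of this section assume $\Lambda<\gamma/2$.

### 4.2 Approximate eigenfunctions suffice

For general non-normal operators, approximate eigenfunctions do not locate the spectrum. Lemma 6 shows that here they do bound the decay exponent.

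**Lemma 7.** Fix $\gamma$ and $0<\ell<\gamma/2$. Suppose that a sequence of models has mean-zero unit vectors $\phi_j\in D(G_j)$ with $\|(G_j-\ell)\phi_j\|\to0$. Then $\limsup_j\omega_j\le\ell$.

*Proof.* Otherwise there is $\lambda\in(\ell,\gamma/2)$ with $\omega_j>\lambda$ along a subsequence. For each such $j$, $e^{\lambda t}P_t\phi_j\to0$ in graph norm as $t\to\infty$. Lemma 6 therefore gives $\mathcal E_{\lambda,\gamma/2}(\phi_j)\ge0$.

On the other hand, (5) gives $\frac\gamma2\langle J\phi_j,\phi_j\rangle\ge\frac\gamma2-\ell-o(1)$. Hence
$$
\mathcal E_{\lambda,\gamma/2}(\phi_j)=(\lambda-\ell)^2-(\lambda-\ell)\tfrac\gamma2\langle J\phi_j,\phi_j\rangle+o(1)\le(\lambda-\ell)\big(\lambda-\tfrac\gamma2\big)+o(1).
$$
This is negative for large $j$, a contradiction. $\square$

### 4.3 The extremal models

Fix a small $\delta>0$ and put
$$
a=m+2\delta,\qquad b=m+K+\delta,\qquad\theta=1-\frac a{2b}\in(0,1),\qquad\eta=\frac\delta{3b}.
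$$
In dimension $d$ define
$$
z(x)=\frac{b|x|^2}d-1,\qquad\Omega_d=\{z<\eta\},\qquad U=\frac d2z-\frac{\theta d}4z^2 .
$$
Thus $\Omega_d$ is the ball of radius $R=\sqrt{d(1+\eta)/b}$, and $\nabla U=b(1-\theta z)x$. Constants below may depend on $m,K,\gamma,\delta$, but not on $d$.

**Step 1: the model lies in $\mathcal M(m,K)$ for large $d$.** The smallest eigenvalue of $\nabla^2U$ is the radial one. With $r=|x|$, it equals
$$
U''(r)=b(1-2\theta-3\theta z)=\delta-K-3b\theta z\ge-K\quad\text{on }\Omega_d .
$$
Since $b/(1+\eta)\ge b-\delta/3>m+K$, we have $(d-1)/R^2\ge m+K$ for large $d$.

Under $\nu$, the radius has density proportional to $e^{-W}$ on $(0,R)$, where $W(r)=U(r)-(d-1)\log r$. We have
$$
W''\ge-K+(d-1)/R^2\ge m .
$$
By the Brascamp–Lieb inequality, the law of $r$ has spectral gap at least $m$. The sphere of radius $r\le R$ has spectral gap $(d-1)/r^2\ge m$.

We now use the usual polar decomposition, as in [B]. Let $\bar g(r)$ be the spherical average of a smooth function $g$. Then
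$$
\operatorname{Var}_\nu g=\mathbb E\operatorname{Var}(g\mid r)+\operatorname{Var}\bar g(r)\le\frac1m\mathbb E|\nabla_{\rm tan}g|^2+\frac1m\mathbb E|\partial_rg|^2 .
$$
This proves (1).

**Step 2: moment bounds.** Define
$$
\xi_0=\sqrt d\,z,\qquad\xi_1=\frac{x\cdot v}{\sqrt d},\qquad\xi_2=\frac{|v|^2-d}{\sqrt d}.
$$
We claim that each moment of each $\xi_i$ under $\mu$ is bounded uniformly in large $d$. For $\xi_2$ this is standard. Given $x$, the variable $\xi_1$ is a centered Gaussian of variance $(1+z)/b\le(1+\eta)/b$.

For $\xi_0$, put $r_0=\sqrt{d/b}$ and $y=r-r_0$. Since $W'(r_0)=1/r_0$ and $W''\ge m$,
$$
y^{2k-1}W'(r)\ge my^{2k}-|y|^{2k-1}/r_0 .
$$
Integrate by parts against $e^{-W}$. The boundary term vanishes at $0$ and has a favorable sign at $R$, so
$$
m\,\mathbb Ey^{2k}\le(2k-1)\mathbb Ey^{2k-2}+r_0^{-1}\mathbb E|y|^{2k-1}.
$$
By Hölder's inequality, each moment of $y$ is bounded. The claim follows because $\xi_0=2\sqrt b\,y+by^2/\sqrt d$.

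In particular, $z=O(d^{-1/2})$ in $L^p(\mu)$ for every $p<\infty$, and $\|\xi_1\|^2\to1/b$.

**Step 3: an approximate eigenfunction.** Direct computation gives
$$
\begin{aligned}
\mathcal L\xi_0&=2b\,\xi_1,\\
\mathcal L\xi_1&=-\frac a{2b}\xi_0-\gamma\xi_1+\xi_2+\theta z\xi_0,\\
\mathcal L\xi_2&=-2b\,\xi_1-2\gamma\xi_2+2b\theta z\xi_1,\\
\mathcal L(z\xi_1)&=z\,\mathcal L\xi_1+2b\,\xi_1^2/\sqrt d .
\end{aligned}
$$
Because $\Lambda<\gamma/2$, for small $\delta$ the equation
$$
\ell(\gamma-\ell)+\frac{2b\ell}{2\gamma-\ell}=a \tag{10}
$$
has a unique root $\ell=\ell_\delta\in(0,\gamma/2)$, and $\ell_\delta\to\Lambda$ as $\delta\to0$. Set
$$
\phi=\frac a{2b\ell}\,\xi_0+\Big(1-\frac z\eta\Big)\xi_1+\frac{\xi_2}{2\gamma-\ell}.
$$
The middle term vanishes on $\partial\Omega_d$, and the other two depend on $v$ only through $|v|$. So $\phi$ is a specular polynomial, and it lies in the domain of the generator by Proposition 2. By Step 2,
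$$
(\mathcal L+\ell)\phi=\Big(\frac a\ell-\gamma+\ell-\frac{2b}{2\gamma-\ell}\Big)\xi_1+O_{L^2}(d^{-1/2}).
$$
The coefficient of $\xi_1$ is zero by (10).

Since $\int\mathcal L\phi\,d\mu=0$, the mean of $\phi$ is $O(d^{-1/2})$. The odd part of $\phi$ has norm tending to $b^{-1/2}$. After centering and normalizing, $\phi$ therefore satisfies the hypothesis of Lemma 7. Hence
$$
\limsup_{d\to\infty}\omega(\Omega_d,U,\gamma)\le\ell_\delta .
$$
Letting $\delta\to0$ completes the proof of (b). $\square$

## 5. Consequences

### 5.1 Theorem 1 implies (2)

Let $\gamma^2=16m+2K$, so that $2c\le\gamma^2$. From $\Lambda\gamma/2\le\Phi(\Lambda)\le m\le\gamma^2/16$ we get $\Lambda\le\gamma/8$. Thus $\Phi(\Lambda)=m$, and
$$
\frac m\Lambda\le\gamma-\Lambda+\frac{\gamma^2}{2\gamma-\Lambda}\le\frac{3\gamma}2 .
$$
Since $\sqrt{2m+K/2}\ge\gamma/3$,
$$
\Lambda_{\rm DFZ}=\frac m{6\big(\sqrt{2m+K/2}+\gamma/2\big)}\le\frac m{5\gamma}\le\frac\Lambda3 .
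$$
The prefactor in (4) is at most $4e/3$. Using $\|P_t\|_0\le1$, we conclude that
$$
\|P_t\|_0\le\|P_t\|_0^{1/3}\le(4e/3)^{1/3}e^{-\Lambda t/3}\le\sqrt3\,e^{-\Lambda_{\rm DFZ}t}.
$$

### 5.2 A bound with a small prefactor

**Corollary 8.** For models in $\mathcal M(m,0)$ and $\gamma=\frac54\sqrt m$, one has $\|P_t\|_0\le\sqrt3\,e^{-\sqrt m\,t/4}$.

*Proof.* Take $\lambda=\alpha=\sqrt m/4$. Since $\frac9{20}\big(\frac65+\frac{40}{41}\big)<1$, Lemma 4 shows that $T_\lambda$ has no spectrum in $(-\sqrt m,\sqrt m/5)$. By the spectral theorem,
$$
\tfrac34\|T_\lambda u\|^2\le\mathcal E_{\lambda,\lambda}(u)\le\tfrac94\|T_\lambda u\|^2 .
$$
Apply Lemma 6 to $u=(G-\lambda)^{-1}f$. $\square$

### 5.3 Non-convex domains

**Theorem 9.** Let $(\Omega,U)$ be a model with $\Omega$ bounded. Assume (1), and $\mathrm{II}\succeq-\sigma$ for some $\sigma\ge0$. Let $\mathbf n$ be a Lipschitz vector field on $\overline\Omega$ with $|\mathbf n|\le1$ and $\mathbf n=n$ on $\partial\Omega$. Put
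$$
\Theta=\|\operatorname{div}\mathbf n-\nabla U\cdot\mathbf n\|_\infty,\qquad c=\Big(\sigma+\sqrt{m+K+\sigma\Theta+\sigma^2}\Big)^2 .
$$
With this $c$, the bound (4) holds for every $\gamma$, and $\|P_t\|_0\le29e^{-\Lambda_*t}$ at $\gamma=\gamma_*$.

*Proof.* We use the trace argument of [DFZ, §6]. For $h\in H^2(\Omega)$, the divergence theorem applied to $|\nabla h|^2e^{-U}\mathbf n$ gives
$$
\frac1Z\int_{\partial\Omega}|\nabla h|^2e^{-U}dS\le2\|\nabla^2h\|\|\nabla h\|+\Theta\|\nabla h\|^2 .
$$
Let $h\in D(L)$ with $Lh\ne0$, and put $X=\sqrt m\,\|\nabla^2h\|/\|Lh\|$. By (6) and $m\|\nabla h\|^2\le\|Lh\|^2$,
$$
X^2\le m+K+\sigma\Theta+2\sigma X .
$$
Hence $X^2\le c$, so $H(m,c)$ holds and Section 3 applies. $\square$

The non-convex exponent of [DFZ] is $\sqrt m/\big(6(\sqrt{A_0}+\sqrt{A_0+2})\big)$, where
$$
A_0=\inf_{0<\theta<1}\frac{4m+K+\sigma\Theta+\sigma^2/\theta}{2m(1-\theta)} .
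$$
From $c=m+K+\sigma\Theta+2\sigma\sqrt c$ and $2\sigma\sqrt c\le\theta c+\sigma^2/\theta$ we get $c\le2mA_0$. Therefore $\Lambda_*\ge m/(2\sqrt c)$ is at least $3\sqrt2$ times their exponent. No optimality is claimed when $\sigma>0$.

## 6. Proof of Proposition 2

The argument uses the known mirror extension technique; see [N, DGY, Z] for related well-posedness results. It is included so that Theorem 1 holds unconditionally at the stated regularity.

Let $V=\{f\in L^2(\mu):\nabla_vf\in L^2(\mu)\}$, with $\|f\|_V^2=\|f\|^2+\|\nabla_vf\|^2$. Gaussian integration by parts gives $\||v|f\|\le C_d\|f\|_V$.

For $\varphi,\psi\in\mathcal T$,
$$
\langle A\varphi,\psi\rangle=-\langle\varphi,A\psi\rangle,\qquad\langle N\varphi,\psi\rangle=\langle\nabla_v\varphi,\nabla_v\psi\rangle . \tag{11}
$$
Indeed, the boundary integrand $\varphi\psi\,(v\cdot n)e^{-U-|v|^2/2}$ is odd under reflection of $v$. Thus $(\mathcal L,\mathcal T)$ is densely defined and dissipative.

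If $\zeta$ is smooth, compactly supported and radial in $v$, then $\zeta\mathcal T\subset\mathcal T$ and
$$
\zeta\mathcal L\varphi=\mathcal L(\zeta\varphi)-\varphi\mathcal L\zeta-2\gamma\nabla_v\zeta\cdot\nabla_v\varphi . \tag{12}
$$

**Lemma 10.** Let $F\in L^2(\mu)$ have compact support in $\overline\Omega\times\mathbb R^d$. Suppose $|\langle F,\mathcal L\varphi\rangle|\le C\|\varphi\|_V$ for all $\varphi\in\mathcal T$. Then $F\in V$, and there are $F_j\in\mathcal T$ with $F_j\to F$ in $V$ and $\langle F,\mathcal LF_j\rangle\to-\gamma\|\nabla_vF\|^2$.

*Proof.* It suffices to show that $F\in V$ and to find $F_j\in\mathcal T$ with
$$
F_j\to F\text{ in }V,\qquad\sup_j|\langle AF_j,\psi\rangle|\le C'\|\psi\|_V\quad(\psi\in V). \tag{13}
$$
Indeed, (11) then gives $\langle F,AF_j\rangle=\langle F-F_j,AF_j\rangle\to0$, while $\langle F,NF_j\rangle\to\|\nabla_vF\|^2$.

Property (13) is additive in $F$. By (12), the hypothesis is preserved when $F$ is multiplied by a cutoff $\zeta$. Using a partition of unity in $x$, we may therefore assume that $F$ is supported over one small chart. We treat a boundary chart. An interior chart is handled in the same way, with no change of variables and no reflection.

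*Coordinates.* Let $\beta(y')$ be a local $C^{2,1}$ parametrization of $\partial\Omega$, and set
$$
\Psi(y)=\beta(y')-y_d\,n(\beta(y')).
$$
This is a $C^{1,1}$ diffeomorphism on a small cylinder $Q$ symmetric in $y_d$, and $\Omega$ corresponds to $y_d>0$. Choose a $C^{1,1}$ orthogonal matrix $E(y')$ with last column $-n$. Use the coordinates $x=\Psi(y)$, $v=E(y')w$.

The first $d-1$ columns of $D\Psi$ are orthogonal to $n$, and the last is $-n$. Hence $M=(D\Psi)^{-1}E$ is Lipschitz and has block form $\operatorname{diag}(M',1)$. In these coordinates
$$
A=Y+b_1\cdot\nabla_w,\qquad\mathcal L=Y+\gamma\Delta_w+b_2\cdot\nabla_w,\qquad Y=(M(y)w)\cdot\nabla_y,
$$
with $b_1,b_2$ locally bounded. The density of $\mu$ is $\rho=\rho_0(y)e^{-|w|^2/2}$, with $\rho_0$ positive and Lipschitz.

*Reflection.* Let $\mathsf R=\operatorname{diag}(1,\dots,1,-1)$ and $S(y,w)=(\mathsf Ry,\mathsf Rw)$. A function is specular exactly when it is $S$-invariant on $\{y_d=0\}$.

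Extend $F$ and $\rho$ from $y_d>0$ to be $S$-invariant, and extend $M$ evenly in $y_d$. Both $M$ and $\rho_0$ remain Lipschitz. Since $M$ commutes with $\mathsf R$, the operator $Y+\gamma\Delta_w$ commutes with composition by $S$.

For $\phi\in C_c^\infty(Q\times\mathbb R^d)$, the restriction of $\phi+\phi\circ S$ to $y_d\ge0$ defines an element of $\mathcal T$. With $u=\rho F$, the hypothesis therefore gives
$$
\Big|\int_{Q\times\mathbb R^d}u\,(Y+\gamma\Delta_w)\phi\,dy\,dw\Big|\le C\|\phi\|_{L^2_yH^1_w}.
$$
Since $\operatorname{div}_y(Mw)$ is locally bounded, it follows that $-Yu+\gamma\Delta_wu\in L^2_yH^{-1}_w$.

*Mollification.* Let a subscript $\varepsilon$ denote convolution with a smooth, compactly supported radial mollifier in $(y,w)$. The coefficients of $Y$ are locally Lipschitz. Friedrichs' commutator lemma therefore says that $Y(g_\varepsilon)-(Yg)_\varepsilon$ stays bounded in $L^2$ as $\varepsilon\to0$, for every compactly supported $g\in L^2$.

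So $-Yu_\varepsilon+\gamma\Delta_wu_\varepsilon$ is bounded in $L^2_yH^{-1}_w$. Pair it with $u_\varepsilon$ and use $|\int u_\varepsilon Yu_\varepsilon|\le C\|u_\varepsilon\|_{L^2}^2$. This gives
$$
\gamma\|\nabla_wu_\varepsilon\|_{L^2}^2\le C\big(1+\|\nabla_wu_\varepsilon\|_{L^2}\big).
$$
Thus $u_\varepsilon$ is bounded in $L^2_yH^1_w$, and $Yu_\varepsilon$ is bounded in $L^2_yH^{-1}_w$. By the product rule, the same two bounds hold for $u_\varepsilon/\rho$. Passing to the limit gives $F\in L^2_yH^1_w$ and $YF\in L^2_yH^{-1}_w$.

The functions $F_\varepsilon$ are smooth and $S$-invariant, so they define elements of $\mathcal T$. They converge to $F$ in $V$. By Friedrichs' lemma again, $YF_\varepsilon$ is bounded in $L^2_yH^{-1}_w$. This proves (13). $\square$

**Generation.** By the Lumer–Phillips theorem, it remains to show that $(1-\mathcal L)\mathcal T$ is dense. Let $f\in L^2(\mu)$ be orthogonal to it.

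Take a smooth radial bump function $\chi$ equal to 1 near the origin. Put $\zeta=\chi(x/r)\chi(v/s)$ and $F=\zeta f$. By (12),
$$
\langle F,\mathcal L\varphi\rangle=\langle F,\varphi\rangle-\langle f\mathcal L\zeta,\varphi\rangle-2\gamma\langle f\nabla_v\zeta,\nabla_v\varphi\rangle\qquad(\varphi\in\mathcal T).
$$
So Lemma 10 applies. Taking $\varphi=F_j$ and passing to the limit,
$$
\|F\|^2+\gamma\|\nabla_vF\|^2=\langle f\mathcal L\zeta,F\rangle+2\gamma\langle f\nabla_v\zeta,\nabla_vF\rangle .
$$
Fix $r$ and let $s\to\infty$. The functions $\nabla_v\zeta$ and $\mathcal L\zeta-v\cdot\nabla_x\zeta$ are uniformly bounded and tend to zero pointwise, so their products with $f$ tend to zero in $L^2(\mu)$. The remaining term satisfies
$$
|\langle f\,v\cdot\nabla_x\zeta,F\rangle|\le Cr^{-1}\|f\|\,\||v|F\|\le C'r^{-1}\|f\|\|F\|_V .
$$
Hence $\min\{1,\gamma\}\|\zeta f\|\le C'\|f\|/r+o(1)$ as $s\to\infty$, with $C'$ independent of $r$. Letting $s\to\infty$ and then $r\to\infty$ gives $f=0$.

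**Item 1.** The map $J$ preserves $\mathcal T$, and $J\mathcal LJ=-A-\gamma N$. By (11), $JGJ\subset G^*$. Both operators are maximal accretive, so they are equal.

**Item 2.** The identity holds on $\mathcal T$ by (11). It shows that graph-norm Cauchy sequences in $\mathcal T$ are Cauchy in $V$, so it extends to $D(G)$.

**Item 3.** For $f$ as stated, the integration by parts leading to (11) is valid with Sobolev traces. It gives $\langle f,J\mathcal LJ\varphi\rangle=\langle\mathcal Lf,\varphi\rangle$ for all $\varphi\in\mathcal T$. Since $\mathcal T$ is a core for $JGJ=G^*$, we conclude that $f\in D(G^{**})=D(G)$ and $Gf=-\mathcal Lf$. $\square$
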